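# Logarithmic correction and critical martingale convergence for directed polymers on graphs of exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directed polymers in a Gaussian environment on an arbitrary vertex-transitive graph of exponential growth, amenable or not. At the critical temperature the partition function martingale tends to zero. We prove that its partial sums, divided by deterministic constants, converge in probability to a positive stationary solution, which is unique up to a factor. At zero temperature we prove that, for infinitely many lengths $n$, the ground state energy has variance $O(\log n)$ and falls short of its linear trend by a multiple of $\log n$. In the units where trees give the coefficient $3/2$, this multiple lies asymptotically between $1$ and $32$ on every such graph.

## 1. Introduction

### 1.1. Directed polymers and martingale convergence

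Let $G$ be a connected vertex-transitive graph of finite degree $d$, with a root $o$, and let $B_n$ be the ball of radius $n$ around $o$. Our only geometric assumption is
$$\gamma:=\lim_{n\to\infty}\tfrac1n\log|B_n|>0. \tag{1.1}$$
This covers all nonamenable Cayley graphs, and also amenable ones such as those of the lamplighter groups.

Let $\omega(k,y)$, $k\ge1$, $y\in G$, be independent standard Gaussian weights, and let $\mathcal F_n$ be generated by those with $k\le n$. A *path* on $[s,t]$ is a nearest-neighbour sequence $\pi=(\pi_s,\dots,\pi_t)$. We put
$$H(\pi):=\sum_{k=s+1}^t\omega(k,\pi_k),\qquad \operatorname{wt}(\pi):=d^{-(t-s)}e^{\beta H(\pi)-\beta^2(t-s)/2}.$$
Two paths *meet* if they are at the same vertex at the same time. Let $W_{s,t}(y,z)$ be the sum of $\operatorname{wt}(\pi)$ over paths on $[s,t]$ from $y$ to $z$, and set
$$W_n(y):=W_{0,n}(o,y),\qquad W_n:=\sum_yW_n(y).$$
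Then $(W_n)$ is a positive martingale. The free energy $p(\beta):=\lim\frac1n\mathbf E\log W_n$ is continuous, and it vanishes exactly on an interval $[0,\beta_c]$ with $0<\beta_c<\infty$; see Cosco, Seroussi and Zeitouni [9].

If $G$ is replaced by a rooted tree and paths move only away from the root, this is the model of Derrida and Spohn [11], that is, a branching random walk. There $W_n\to0$ at $\beta_c$, and Biggins and Kyprianou [6] asked whether a deterministic norming gives a nontrivial limit. Hu and Shi [14] obtained convergence in law, with a norming of order $n^{-1/2}$. Aïdékon and Shi [3] improved this to convergence in probability. On Euclidean lattices of dimension at least three, by contrast, $W_n$ has a positive limit at $\beta_c$ (Junk and Lacoin [17]).

On a general graph there is no branching property and no obvious derivative martingale. We show that the question still has a positive answer for the partial sums
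$$Y_N:=W_0+\dots+W_{N-1},\qquad a_N:=\big(\mathbf E\sqrt{Y_N}\big)^2.$$
Call a function $D$ of the weights *stationary* if it is invariant under the automorphisms fixing $o$. We then write $D(k,y)$ for the same function of the environment seen from $(k,y)$.

**Theorem 1.1.** *Assume (1.1), and let $0<\beta\le\beta_c$.*

1. *We have $a_N\ge c\sqrt N$, and $Y_N/a_N$ converges in probability to a random variable $D\in(0,\infty)$.*
2. *Up to a constant factor, $D$ is the only finite nonnegative stationary solution of*
$$D=\sum_yW_1(y)D(1,y)\quad\text{a.s.} \tag{1.2}$$
3. *If $\beta=\beta_c$, then $W_n\to0$ a.s. and $a_N=o(N)$.*

By [14], $\sqrt N$ is the order of $a_N$ on trees.

### 1.2. The minimal position

Let $T_n(y)$ be the maximum of $H(\pi)$ over paths on $[0,n]$ from $o$ to $y$, and let $T_n:=\max_yT_n(y)$. With the sign convention of [14], the minimal position is $-T_n$. The sequence $\mathbf ET_n$ is superadditive, so we may define
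$$v:=\lim_n\frac{\mathbf ET_n}n\in(0,\infty),\qquad g(n):=vn-\mathbf ET_n\ge0,$$
$$\theta:=\inf_{n\ge1,\ u>0}\ -\frac1u\log\mathbf P\{T_n\ge vn+u\}<\infty .$$

On the $b$-ary tree, $\theta=v=\sqrt{2\log b}$. McDiarmid [18] showed that the correction to $vn$ is at most logarithmic there. Hu and Shi [14] and Addario-Berry and Reed [1] identified it as $\frac3{2\theta}\log n$, and Aïdékon [2] proved convergence in law. It is also shown in [14] that $\limsup(T_n-vn)/\log n=-\frac1{2\theta}$ a.s.

For first passage percolation to spheres, Benjamini and Zeitouni [5] proved tightness on a class of graphs that contain two disjoint copies of themselves. Their Question 3 suggests that exponential growth should be enough. For the directed model, we show that exponential growth alone forces a logarithmic correction and, along a subsequence, a logarithmic bound on the variance.

**Theorem 1.2.** *Assume (1.1). Then $\theta>0$, and the following hold for every $\varepsilon\in(0,1)$.*

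1. *For all $n$ outside a set of density zero, $g(n)\ge\frac{1-\varepsilon}\theta\log n$.*
2. *For infinitely many $n$,*
$$\frac{1-\varepsilon}\theta\log n\le g(n)\le\frac{32+\varepsilon}\theta\log n\qquad\text{and}\qquad\operatorname{Var}T_n\le C\log n .$$
3. *Almost surely, $T_n-vn\to-\infty$ and $\displaystyle\limsup_{n\to\infty}\frac{T_n-vn}{\log n}\ge-\frac{32}\theta$.*

**Remark.** (i) The usual comparisons of $\mathbf ET_n$ with $vn$, and their positive temperature versions (Alexander [4], Comets and Vargas [8]), lose the logarithm of the number of endpoints. Under (1.1) this loss is of order $n$, so these methods give no information.

(ii) The theorems are weaker than their counterparts on trees. We do not prove the upper bounds of Theorem 1.2 for all $n$, nor tightness, and we do not identify the coefficient of $\log n$. Theorem 1.1 normalizes the sums $Y_N$ and not the individual terms $W_n$.

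Theorem 1.2 rests on the following estimate, whose exponent does not depend on the graph.

**Theorem 1.3.** *Assume (1.1). Then $\theta\ge\gamma/v$, and*
$$\limsup_{n\to\infty}\ n^8\,\mathbf P\{T_n\ge vn\}=\infty .$$

Section 2 introduces the tools. Section 3 shows that a decay of order $n^{-8}$ implies an exponential decay, even after summation over all endpoints. The theorems are then proved in the following order:

- Section 4: Theorem 1.3.
- Section 5: Theorem 1.2.
- Sections 6–8: Theorem 1.1.

Sections 6–8 do not use Sections 3–5. The letters $c$ and $C$ denote positive finite constants whose values may change from line to line.

## 2. Superadditivity, geodesics and spines

We use two standard facts. The first is Harris's inequality: two decreasing functions of independent variables are positively correlated. The second is that, under (1.1), simple random walk on $G$ satisfies
$$\sup_yp_n(o,y)\le Ce^{-cn^{1/3}}; \tag{2.1}$$
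see Woess [20], Section 14.

Call an adapted process $(X_n)$ with $X_0=0$ *superadditive* if, for each $n$, there is a copy $(X'_m)$ of the process, independent of the past up to time $n$, such that $X_{n+m}\ge X_n+X'_m$ for all $m$. Its *tail rate* and passage times are
$$\vartheta:=\inf_{n\ge1,\ u>0}-\frac1u\log\mathbf P\{X_n\ge u\},\qquad\tau_x:=\inf\{n:X_n\ge x\}\quad(x>0).$$
For example, $T_n-wn$ is superadditive for every $w$: restart from the endpoint of the maximizing path.

**Lemma 2.1.** *Let $(X_n)$ be superadditive with tail rate $\vartheta<\infty$.*

1. *If $\mathbf P\{X_n\ge u\}\le Ce^{-\eta u}$ for all $n$ and all $u>0$, then $\eta\le\vartheta$.*
2. *We have $\mathbf Ee^{\eta X_n}\le1$ for $0\le\eta\le\vartheta$, and $\mathbf P\{\tau_x<\infty\}\le e^{-\vartheta x}$.*
3. *For $\eta>\vartheta$, $x>0$ and $u\ge0$, we have $\sum_n\mathbf P\{n<\tau_x,\ X_n\ge-u\}\le C_\eta e^{\eta(x+u)}$.*

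*Proof.* Part 1 follows from $\mathbf P\{X_n\ge u\}^k\le\mathbf P\{X_{kn}\ge ku\}$.

For $\eta<\vartheta$, the sequence $\mathbf Ee^{\eta X_n}$ is bounded and supermultiplicative, hence at most $1$. Fatou's lemma covers $\eta=\vartheta$. Restarting at passage times gives
$$\mathbf P\{\tau_x\le N\}^k\le\mathbf P\{\tau_{kx}\le kN\}\le kNe^{-\vartheta kx},$$
and letting $k\to\infty$ completes part 2.

For part 3, take $\eta'\in(\vartheta,\eta)$ and $n_0\ge1$, $u_0>0$ with $\mathbf P\{X_{n_0}\ge u_0\}\ge e^{-\eta'u_0}$. With $k=\lceil(x+u)/u_0\rceil$,
$$e^{-\eta'ku_0}\,\mathbf P\{n<\tau_x,\ X_n\ge-u\}\le\mathbf P\{n<\tau_x\le n+kn_0\}.$$
The right side sums over $n$ to at most $kn_0$. ∎

**Geodesics.** Fix $w>0$. For a path on $[s,t]$ put $X(\pi):=H(\pi)-w(t-s)$. The *profile* of $\pi$ is the sequence $h=(h_0,\dots,h_n)$, $n=t-s$, of the values of $X$ on its initial segments; thus $h_0=0$. We call $n$ the length and $h_n$ the final value of the profile. A *geodesic* is a path that maximizes $H$ between its two space-time endpoints. Geodesics are a.s. unique.

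For a set $\mathcal A$ of profiles and $\eta\ge0$, define
$$\mu_\eta(\mathcal A):=\sum_{n\ge0}\sum_y\mathbf E\big[e^{\eta(T_n(y)-wn)};\ \text{the geodesic from }(0,o)\text{ to }(n,y)\text{ has its profile in }\mathcal A\big],$$
where $y$ runs over the vertices reachable in $n$ steps. Put $\mu:=\mu_0$. We write $\mathcal A\mathcal B$ for the set of profiles obtained by following one from $\mathcal A$ by one from $\mathcal B$.

**Lemma 2.2.**

1. *We have $\mu_\eta(\mathcal A\mathcal B)\le\mu_\eta(\mathcal A)\mu_\eta(\mathcal B)$.*
2. *Let $\mathcal A$ be defined by a condition on $(h_0,\dots,h_{n-1})$, $n\ge1$, together with $h_n\ge a$. Here $a$ is a function of $(h_0,\dots,h_{n-1})$ with $h_{n-1}\le a\le x$. Then $\mu_\eta(\mathcal A)\le C_\eta e^{\eta x}\mu(\mathcal A)$.*

*Proof.* Segments of geodesics are geodesics, and disjoint time intervals are independent. Summing over the cutting point and using transitivity gives part 1.

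The geodesic to $(n,y)$ and the values $h_0,\dots,h_{n-1}$ do not depend on $\omega(n,y)$. A standard Gaussian variable, conditioned to exceed a positive threshold, exceeds it by $r$ with probability at most $e^{-r^2/2}$. This gives part 2. ∎

**Spines.** We recall the size-biased polymer (Birkner [7]; for trees, see [14]). Under $\mathbf Q$, let $S$ be a simple random walk from $o$. Given $S$, let the weights be independent Gaussian variables of variance $1$, with mean $\beta$ at the sites $(k,S_k)$ and mean $0$ elsewhere. Let $\mathbf Q_n$ be the same law with the spine stopped at time $n$. For $F\ge0$,
$$\mathbf E\sum_{\pi}\operatorname{wt}(\pi)F(\omega,\pi)=\mathbf E_{\mathbf Q_n}F(\omega,S), \tag{2.2}$$
where the sum is over paths on $[0,n]$ from $o$.

Put $L_{s,t}:=\log W_{s,t}(S_s,S_t)$ and $L_n:=L_{0,n}$. Then $L_{r,t}\ge L_{r,s}+L_{s,t}$. Under $\mathbf Q$, the process $(L_{s,s+m})_m$ is a copy of $(L_m)$ that is independent of the weights and the spine up to time $s$. Thus $(L_n)$ is superadditive.

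## 3. Preliminary: polynomial decay implies exponential decay

In this section $w>0$ is fixed, $X_n:=T_n-wn$, and $\vartheta$ is the tail rate of $(X_n)$.

**Proposition 3.1.** *Assume that*
$$\vartheta>0\qquad\text{and}\qquad\mathbf P\{X_n\ge0\}=O(n^{-8}). \tag{3.1}$$
*Then there is $\eta\in(0,\vartheta)$ such that $\sum_n\sum_y\mathbf Ee^{\eta(T_n(y)-wn)}<\infty$.*

We cut profiles at their extrema, in the spirit of Hammersley and Welsh [13]. A profile is *rising* if $h_n=\max_jh_j$, and *falling* if $h_j\le0$ for all $j$. Denote these two sets by $\mathcal R$ and $\mathcal N$. Every profile belongs to $\mathcal R\mathcal N$.

Rising geodesics are few, because each has a fixed chance of being the maximizer. Falling geodesics may be exponentially many. We bound their number by attaching to each of them a climb back to level $0$.

Assume (3.1) for the rest of the section. Then
$$\kappa:=\prod_{i\ge1}\mathbf P\{X_i<0\}>0 .$$

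**Lemma 3.2.** *If $\mathcal A$ is a set of rising profiles of length $n$, then*
$$\kappa\,\mu(\mathcal A)\le\mathbf P\{\text{the path attaining }T_n\text{ has its profile in }\mathcal A\}.$$

*Proof.* Fix a path $\pi$ on $[0,n]$ from $o$. Condition on the weights along $\pi$, and suppose that its profile $h$ lies in $\mathcal A$. For $j<n$, let
$$E_j:=\{X(\sigma)<0\text{ for every path }\sigma\text{ on }[j,n]\text{ from }\pi_j\text{ that does not meet }\pi\text{ again}\}. \tag{3.2}$$
This event has probability at least $\mathbf P\{X_{n-j}<0\}$. The events $E_j$, and the event that $\pi$ is a geodesic, are decreasing in the remaining weights. By Harris's inequality, they all hold with probability at least $\kappa$ times the probability that $\pi$ is a geodesic.

When they all hold, a path from $o$ whose last meeting with $\pi$ is at time $j<n$ has $X<h_j\le h_n$. So $\pi$ attains $T_n$. Summing over $\pi$ proves the lemma. ∎

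Let $\mathcal R_n$ be the set of rising profiles of length $n$. Lemmas 3.2 and 2.1(2) give
$$\mu(\mathcal R_n)\le C(1+n)^{-8},\qquad\mu_\vartheta(\mathcal R_n)\le1/\kappa . \tag{3.3}$$

Call a path an *$x$-climb* if its profile is nonnegative and has final value at least $x$.

**Lemma 3.3.** *We have $\mu_\eta(\mathcal R)<\infty$ for $\eta<\vartheta$. Moreover, for each large integer $x$ there is $m\ge cx$ such that*
$$\mathbf P\{\text{there is an }x\text{-climb on }[0,m]\text{ from }o\}\ge c\,x^{-5}e^{-\vartheta x}. \tag{3.4}$$

*Proof.* For an integer $x\ge1$, let $\mathcal P_x\subset\mathcal R$ be the set of profiles with $h_n\ge x$ and $h_j<x$ for $j<n$. We first show that
$$\mu_\vartheta(\mathcal P_x)\ge1. \tag{3.5}$$
By (3.3) and Lemma 2.2(2), $\mu_\eta(\mathcal P_x)$ is finite for every $\eta$. If (3.5) failed, we would therefore have $\mu_\eta(\mathcal P_x)<1$ for some $\eta>\vartheta$.

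On $\{X_n\ge u\}$, the maximizing path has an initial segment whose profile is a concatenation of elements of $\mathcal P_x$ and has final value above $u-x$. Hence
$$\mathbf P\{X_n\ge u\}\le e^{-\eta(u-x)}\sum_{k\ge0}\mu_\eta(\mathcal P_x)^k .$$
This contradicts Lemma 2.1(1), and (3.5) follows.

Next, cut a profile of $\mathcal P_x$ at its first passage times above the levels $1,\dots,x$. This gives at most $x$ nonempty pieces. Each piece is rising and stays below $1$ before its last step. Call such a piece *bad* if its length exceeds $x^{1/2}$ or its minimum is below $-x^{2/3}$. By (3.3) and a union bound over paths,
$$\mu(\text{bad pieces})\le C\sum_{n>x^{1/2}}n^{-8}+\sum_{n\le x^{1/2}}nd^n\exp\Big(-\frac{(x^{2/3}-wx^{1/2})^2}{2x^{1/2}}\Big)\le Cx^{-7/2}$$
for large $x$. Lemma 2.2(2), with $a=\max_{j<n}h_j<1$, then gives $\delta:=\mu_\vartheta(\text{bad pieces})\le Cx^{-7/2}$.

A run of consecutive good pieces, possibly empty, is rising and has length at most $x^{3/2}$. By (3.3), such runs have $\mu_\vartheta$-mass at most $M:=(1+x^{3/2})/\kappa$. So the profiles of $\mathcal P_x$ that contain a bad piece have $\mu_\vartheta$-mass at most
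$$\sum_{j\ge1}M^{j+1}\delta^j=O(x^{-1/2}). \tag{3.6}$$
In particular, $\mu_\vartheta(\mathcal P_x)\le Cx^{3/2}$. The rising profiles with final value at least $x$ lie in $\mathcal P_x\mathcal R$, so their $\mu$-mass is at most $Cx^{3/2}e^{-\vartheta x}$. This proves the first assertion.

Let $\mathcal G_x$ be the set of profiles in $\mathcal P_x$ with length at most $x^{3/2}$ and minimum at least $-x^{2/3}$. By (3.5) and (3.6), $\mu_\vartheta(\mathcal G_x)\ge\frac12$ for large $x$. Lemma 2.2(2) gives $\mu(\mathcal G_x)\ge ce^{-\vartheta x}$. By Lemma 3.2, for some $n\le x^{3/2}$,
$$\mathbf P\{\text{some path on }[0,n]\text{ from }o\text{ has its profile in }\mathcal G_x\}\ge cx^{-3/2}e^{-\vartheta x}.$$

Let $\psi(x)>0$ be the supremum over $m$ of the probability in (3.4), and put $x':=\lceil x^{2/3}\rceil$. An $x'$-climb followed by a path with profile in $\mathcal G_{x-x'}$ is an $x$-climb. Therefore
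$$\psi(x)\ge cx^{-3/2}e^{-\vartheta(x-x')}\psi(x').$$
The function $r(x):=x^5e^{\vartheta x}\psi(x)$ thus satisfies $r(x)\ge cx^{1/6}r(x')\ge r(x')$ for large $x$. By induction, $\inf_xr(x)>0$, which gives (3.4) for some $m$.

Finally, the probability in (3.4) is at most $d^me^{-x^2/(2m)}$. This forces $m\ge cx$. ∎

**Lemma 3.4.** *We have $\mu_\vartheta(\mathcal N)<\infty$.*

*Proof.* Take $x$ and $m$ as in Lemma 3.3. Let $t\ge0$ and $n:=t+m$. Let $\mathcal N_{t,x}$ be the set of falling profiles of length $t$ with final value at least $-x$. A path $\pi$ on $[0,n]$ from $o$ is a *candidate* if:

- on $[0,t]$ it is a geodesic with profile in $\mathcal N_{t,x}$;
- on $[t,n]$ it is an $x$-climb, and it has the largest $X$ among the $x$-climbs on $[t,n]$ from $\pi_t$.

The expected number of candidates is at least $cx^{-5}e^{-\vartheta x}\mu(\mathcal N_{t,x})$. Every candidate has $X(\pi)\ge0$.

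A candidate is a *winner* if no candidate has a larger $X$ on $[t,n]$. Almost surely all winners agree at times $t+1,\dots,n$, and a candidate is determined by $\pi_t$. So there are at most $d$ winners.

Fix $\pi$ and condition on its weights, assuming that they satisfy the two profile conditions. The event that $\pi$ is a candidate is decreasing in the other weights. So are the events $E_j$, $0\le j\le t$, of (3.2). For $1\le i<m$, define one more decreasing event:

> $E'_i$: every nearest-neighbour sequence $\sigma_{t+1},\dots,\sigma_{t+i}$ that does not meet $\pi$ and ends next to $\pi_{t+i+1}$ satisfies $\sum_{k=t+1}^{t+i}(\omega(k,\sigma_k)-w)<0$.

Reading time backwards from $\pi_{t+i+1}$ shows that $E'_i$ has probability at least $\mathbf P\{X_i<0\}$. By Harris's inequality, given that $\pi$ is a candidate, all the $E_j$ and $E'_i$ hold with probability at least $\kappa^2$.

We claim that $\pi$ is then a winner. Suppose that a candidate $\pi'$ has a larger $X$ on $[t,n]$. There are two cases.

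*First case: $\pi'$ meets $\pi$ after time $t$.* Let $t+i+1$ be the first such time. If $i\ge1$, the nonnegative profile of $\pi'$ on $[t,n]$ contradicts $E'_i$. If $i=0$, replacing $\pi'_t$ by $\pi_t$ gives a better $x$-climb from $\pi_t$, which is impossible.

*Second case: the last meeting is at a time $j\le t$.* Since $\pi$ is a falling geodesic on $[0,t]$, the restriction of $\pi'$ to $[0,j]$ has $X\le0$. As $X(\pi')\ge0$, the remainder of $\pi'$ contradicts $E_j$.

This proves the claim. Counting winners gives
$$c\kappa^2x^{-5}e^{-\vartheta x}\mu(\mathcal N_{t,x})\le d\,\mathbf P\{X_{t+m}\ge0\}\le C(t+cx)^{-8}.$$
Summing over $t$, the falling profiles with final value at least $-x$ have $\mu$-mass at most $Cx^{-2}e^{\vartheta x}$ for all large $x$. The lemma follows. ∎

*Proof of Proposition 3.1.* By Lemma 3.4, we can choose $u>0$ so that the falling profiles with final value below $-u$ have $\mu_\vartheta$-mass less than $1$. Let $\mathcal N'$ be the set of the other falling profiles; then $\mu(\mathcal N')<\infty$. Let $\mathcal S$ be the set of profiles of length $1$, and put
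$$\mathcal B:=(\mathcal N\setminus\mathcal N')\cap\mathcal N'\mathcal S\mathcal R .$$
By Lemma 3.3, $\mu_\eta(\mathcal B)<\infty$ for $0<\eta<\vartheta$. Since $\mu_\vartheta(\mathcal B)<1$, dominated convergence gives an $\eta\in(0,\vartheta)$ with $\mu_\eta(\mathcal B)<1$.

Take $h\in\mathcal N\setminus\mathcal N'$. Let $j$ be the last time with $h_j\ge-u$, and let $k$ maximize $h$ on $(j,n]$. The part of $h$ before $k$ lies in $\mathcal B$, and the part after $k$ is falling. Iterating gives $\mathcal N\subset\bigcup_{i\ge0}\mathcal B^i\mathcal N'$, so $\mu_\eta(\mathcal N)<\infty$.

The sum in the proposition is at most $\mu_\eta(\mathcal R)\mu_\eta(\mathcal N)$, which is finite. ∎

## 4. Proof of Theorem 1.3

We apply Proposition 3.1 twice. The first application combines a finite sum over endpoints with exponential growth, as Hutchcroft [15] does for percolation.

Let $w>v$. By Gaussian concentration, for $u\ge0$,
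$$\mathbf P\{T_n\ge wn+u\}\le e^{-((w-v)n+u)^2/(2n)}\le e^{-(w-v)u-(w-v)^2n/2}.$$
So (3.1) holds. Let $\eta<\vartheta$ be given by the proposition.

Each $y$ at distance $n$ from $o$ has $\mathbf Ee^{\eta T_n(y)}\ge1$. Hence $\sum_n|B_n\setminus B_{n-1}|e^{-\eta wn}<\infty$, and so $\vartheta>\eta\ge\gamma/w$. This means that $\mathbf P\{T_n\ge wn+u\}\le e^{-\gamma u/w}$ for all $n$ and $u>0$. Letting $w\downarrow v$ gives $\theta\ge\gamma/v$.

Now suppose that $\mathbf P\{T_n\ge vn\}=O(n^{-8})$. Since $\theta>0$, condition (3.1) holds with $w=v$. So, for some $\eta>0$ and some $n$,
$$U_n:=\sum_y\mathbf Ee^{\eta(T_n(y)-vn)}<1 .$$
By Jensen's inequality and Lemma 2.2(1), $e^{-\eta g(kn)}\le U_{kn}\le U_n^k$. This contradicts $g(kn)=o(k)$. ∎

## 5. Proof of Theorem 1.2

Put $X_n:=T_n-vn$. Its tail rate $\theta$ is positive by Theorem 1.3.

*The lower bound.* By Lemma 2.1(3), on $\{\tau_x=\infty\}$ the process a.s. visits each half-line $[-u,\infty)$ finitely often. Since $\mathbf P\{\tau_x<\infty\}\le e^{-\theta x}$, we get $X_n\to-\infty$ a.s.

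Let $u_n:=(1-\frac\varepsilon2)\theta^{-1}\log n$, and take $\eta>\theta$ with $\eta(1-\frac\varepsilon2)<\theta$. For fixed $x$, the same lemma gives
$$\sum_{n\le N}\mathbf P\{X_n\ge-u_n\}\le Ne^{-\theta x}+Ce^{\eta(x+u_N)}=Ne^{-\theta x}+o(N).$$
As $x$ is arbitrary, $\mathbf P\{X_n\ge-u_n\}\to0$ outside a set of density zero. Since $\mathbf EX_n^+\le1/\theta$, we have $g(n)\ge u_n\mathbf P\{X_n<-u_n\}-1/\theta$. This proves part 1.

*The upper bound.* The variable $X_n$ is a convex function of a Gaussian vector. By Ehrhard's inequality [12], it has the law of $f(Z)$, where $Z$ is standard Gaussian and $f=f_n$ is convex and nondecreasing; see Valettas [19] for this use of the inequality. The definition of $\theta$ gives
$$f(z)\le-\theta^{-1}\log\mathbf P\{Z\ge z\}. \tag{5.1}$$

Suppose that $\mathbf P\{X_n\ge0\}\ge n^{-8}$, which happens for infinitely many $n$ by Theorem 1.3. Then $f(z_n)\ge0$ for $z_n:=4\sqrt{\log n}$. By Jensen's inequality, convexity and (5.1),
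$$-g(n)\ge f(0)\ge2f(z_n)-f(2z_n)\ge-\frac{32+o(1)}\theta\log n. \tag{5.2}$$

*The variance.* For any $n$, put $M:=\max\{1,-f(0)\}$. Convexity and (5.1) give
$$0\le f'(z)\le\frac{f(z^++\sqrt M)-f(0)}{\sqrt M}\le C\sqrt M(1+z^2).$$
By the Gaussian Poincaré inequality, $\operatorname{Var}T_n\le CM$. Since $f(0)$ is a median of $X_n$, we also have $M\le1+g(n)+C\sqrt M$. Therefore
$$\operatorname{Var}T_n\le C(1+g(n))\qquad\text{for all }n. \tag{5.3}$$

Take a large $n$ satisfying (5.2), and let $n'\ge n$ be the first integer with $g(n')\ge\frac{1-\varepsilon}\theta\log n'$. It exists by part 1. If $n'>n$, then $g(n')\le g(n'-1)+v\le\frac{1-\varepsilon}\theta\log n'+v$. So, whether or not $n'=n$, both bounds on $g$ in part 2 hold at $n'$, and (5.3) bounds the variance.

Along these integers, Chebyshev's inequality gives $\mathbf P\{X_n\ge-\frac{32+2\varepsilon}\theta\log n\}\to1$. So a.s. this event occurs infinitely often. Letting $\varepsilon\to0$ completes part 3. ∎

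## 6. Proof of Theorem 1.1: the norming constants

From now on $0<\beta\le\beta_c$, and $\tau_x$ is the passage time of $(L_n)$. Put
$$b_x(N):=\sum_{n<N}\mathbf Q\{\tau_x>n\}=\mathbf E_{\mathbf Q}[\tau_x\wedge N],\qquad b=b(N):=b_1(N).$$
Restarting at successive passage times gives
$$b_x(N)\le\lceil x\rceil\, b(N). \tag{6.1}$$
We shall see that $a_N$ has the order of $b(N)$. No asymptotic formula for $b(N)$ will be needed.

**Lemma 6.1.** *We have $b(N)\ge c\sqrt N$.*

*Proof.* The function $F(\eta):=\sum_y\mathbf EW_N(y)^\eta$ satisfies $F(1)=1$ and $F'(1)=\mathbf E_{\mathbf Q}L_N$. If $F(\eta)<1$ for some $\eta\in(0,1)$, then $\mathbf EW_{kN}^\eta\le F(\eta)^k$, and so $p(\beta)<0$. Hence $\mathbf E_{\mathbf Q}L_N\le0$.

Now cross $[0,N]$ by the following rule. From time $j$, jump to the first $k\in(j,N]$ with $L_{j,k}\ge1$. If there is no such $k$, call $j$ *blocked* and move to $j+1$. By superadditivity,
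$$L_N\ge\#\{\text{jumps}\}-\sum_{j<N}L_{j,j+1}^-\mathbf 1_{\{j\text{ is blocked}\}}.$$
The jumps made before the first blocked time are the renewals in $[0,N]$ of a renewal process with steps distributed as $\tau_1$. By Wald's identity, their mean number is at least $N/b-1$.

If $j$ is blocked, then $L_{j+1,k}<1+L_{j,j+1}^-$ for all $k\in[j+1,N]$. By independence and (6.1), the last sum has mean at most $\mathbf E_{\mathbf Q}[L_1^-(2+L_1^-)]\,b$.

Thus $0\ge N/b-1-Cb$. Since $b\ge1$, the lemma follows. ∎

**Lemma 6.2.** *There is $q\in(\frac12,1)$ such that, for every $x>0$,*
$$\sum_n\mathbf E_{\mathbf Q}\big[(1+x-L_n)e^{qL_n};\ n<\tau_x\big]<\infty .$$

*Proof.* After increasing $q$, we may omit the factor $1+x-L_n$. If the tail rate of $(L_n)$ is less than $1$, the result follows from Lemma 2.1(3).

Otherwise $u_n:=\mathbf E_{\mathbf Q}e^{L_n}\le1$ for all $n$. Let $S$ and $S'$ be independent simple random walks from $o$, and let $I_n$ be the number of their meetings in $[1,n]$. Then $u_n=E[e^{\beta^2I_n};S_n=S'_n]$.

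Lower the means of the first $n$ spine weights by $n^{-1/2}$ and apply the Cauchy–Schwarz inequality. This gives
$$\big(\mathbf E_{\mathbf Q}e^{L_n/2}\big)^2\le e\,E\big[e^{(\beta^2-\beta n^{-1/2})I_n};\ S_n=S'_n\big].$$
The event $\{I_n\ge n^{3/4}\}$ contributes at most $e^{-\beta n^{1/4}}u_n$ to the last expectation. On its complement, two consecutive meeting times $0\le s<t\le n$ satisfy $t-s>n^{1/4}$. By (2.1), the complement contributes at most
$$\sum_{t-s>n^{1/4}}u_s\,e^{\beta^2}p_{2(t-s)}(o,o)\,u_{n-t}\le Cn^2e^{-cn^{1/12}}.$$
So $\sum_n\mathbf E_{\mathbf Q}e^{L_n/2}<\infty$, which suffices. ∎

Fix this $q$, and introduce the truncations
$$A_{x,n}:=\{W_k<e^x\text{ for all }k\le n\},\qquad A_x:=\bigcap_nA_{x,n},$$
$$Y_N^x:=\sum_{n<N}\sum_{\pi}\operatorname{wt}(\pi)\mathbf 1_{\{W_k(\pi_k)<e^x\text{ for all }k\le n\}},$$
where $\pi$ runs over paths on $[0,n]$ from $o$. By (2.2), $\mathbf EY_N^x=b_x(N)$. Also $Y_N^x=Y_N$ on $A_x$, and $\mathbf P(A_x^c)\le e^{-x}$. Taking $x=\log u$ gives $\mathbf P\{Y_N\ge ub\}\le(2+\log u)/u$ for $u>1$. Hence
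$$\mathbf EY_N^q\le Cb^q. \tag{6.2}$$

As in [14], we now estimate small moments along the spine. Harris's inequality takes the place of the branching property.

Work under $\mathbf Q_n$, with $n<N$. For $k\le n$, let $V_k$ be the total weight of the paths from $(k,S_k)$ that end before time $N$ and do not meet the spine again. Decomposing at the last meeting with the spine, we get
$$Y_N=R_0,\qquad\text{where }R_K:=\sum_{k=K}^ne^{L_k}V_k .$$

**Lemma 6.3.** *For each $x>0$ there are finite constants $\varepsilon_K$, independent of $N$ and tending to $0$ as $K\to\infty$, such that*
$$\sum_{n<N}\mathbf E_{\mathbf Q_n}\big[R_K^q;\ \tau_x>n\big]\le\varepsilon_K\,b^{1+q}.$$

*Proof.* We have $R_K^q\le\sum_{k=K}^ne^{qL_k}V_k^q$. The event $\{\tau_x>n\}$ implies $\{\tau_x>k\}$ and
$$B:=\{L_{k,j}<x-L_k\text{ for all }j\in(k,n]\}.$$
Condition on $\mathcal F_k$, on the spine and on its weights. In the remaining weights, $B$ is decreasing and $V_k$ is increasing. Moreover, $V_k$ is stochastically dominated by $Y_N$ under $\mathbf P$. Harris's inequality and (6.2) give
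$$\mathbf E_{\mathbf Q_n}\big[e^{qL_k}V_k^q;\tau_x>n\big]\le Cb^q\,\mathbf E_{\mathbf Q}\Big[e^{qL_k}\,\mathbf Q\{\tau_u>n-k\}\big|_{u=x-L_k};\ \tau_x>k\Big].$$
Sum over $n$ using (6.1), and then over $k\ge K$ using Lemma 6.2. ∎

Take $K=0$ and use (2.2). Since $Y_N^x\le Y_N$, we obtain
$$\mathbf E(Y_N^x)^{1+q}\le\mathbf E\big[Y_N^xY_N^q\big]\le C_x\,b^{1+q}. \tag{6.3}$$
So $Y_N^1/b$ has mean $1$ and is bounded in $L^{1+q}$. By Hölder's inequality, $\mathbf E\sqrt{Y_N^1/b}\ge c$. Together with (6.2) and Lemma 6.1, this gives
$$c\,b(N)\le a_N\le C\,b(N),\qquad a_N\ge c\sqrt N . \tag{6.4}$$

## 7. Proof of Theorem 1.1: convergence and uniqueness

Put
$$\xi_N:=Y_N/a_N,\qquad\varphi(u):=1-e^{-u},\qquad\zeta_{K,N}:=\mathbf E[\varphi(\xi_N)\mid\mathcal F_K].$$
We first show that $\xi_N$ is nearly determined by the early weights. The idea is that, given $\mathcal F_K$, truncated size-biasing can hardly increase $\xi_N$, and this is possible only for a nearly constant variable.

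**Proposition 7.1.** *We have $\displaystyle\lim_{K\to\infty}\limsup_{N\to\infty}\mathbf E(\varphi(\xi_N)-\zeta_{K,N})^2=0$.*

*Proof.* Fix $x>0$ and $K\le n<N$. Under $\mathbf Q_n$, the variable $Y_N-R_{K+1}$ is the total weight of the paths that do not meet the spine after time $K$.

Condition on $\mathcal F_K$, on the spine and on its weights. Then $Y_N-R_{K+1}$ is increasing in the remaining weights and is stochastically dominated by $Y_N$ under $\mathbf P(\cdot\mid\mathcal F_K)$. The event $A_{x,n}$ is decreasing and is contained in $\{\tau_x>n\}$. Since $\varphi(u+r)\le\varphi(u)+r^q$, Harris's inequality gives
$$\mathbf E_{\mathbf Q_n}[\varphi(\xi_N);A_{x,n}]\le\mathbf E_{\mathbf Q_n}[\zeta_{K,N};A_{x,n}]+a_N^{-q}\,\mathbf E_{\mathbf Q_n}[R_{K+1}^q;\tau_x>n].$$
Sum over $n$ and use (2.2), Lemma 6.3 and (6.4). With $\widehat\xi_N:=a_N^{-1}\sum_{K\le n<N}W_n\mathbf 1_{A_{x,n}}$, we get
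$$\mathbf E\big[\widehat\xi_N(\varphi(\xi_N)-\zeta_{K,N})\big]\le C\varepsilon_{K+1}.$$

Because $a_N\to\infty$, the difference $\widehat\xi_N-\xi_N\mathbf 1_{A_x}$ tends to $0$ a.s. Both terms are at most $Y_N^x/a_N$, so by (6.3) it also tends to $0$ in $L^1$. Thus
$$\limsup_N\mathbf E\big[\xi_N(\varphi(\xi_N)-\zeta_{K,N});A_x\big]\le C\varepsilon_{K+1}. \tag{7.1}$$

Define the $\mathcal F_K$-measurable variable $m$ by $\varphi(m)=\zeta_{K,N}$. On $A_{x,K}$, the maximal inequality gives $\mathbf P(A_{x+1}\mid\mathcal F_K)\ge\frac12$. Jensen's inequality then gives, on $A_{x,K}$,
$$m\le\log2+2\,\mathbf E[\xi_N\mathbf 1_{A_{x+1}}\mid\mathcal F_K].$$
By (6.3), $m\mathbf 1_{A_{x,K}}$ is therefore bounded in $L^{1+q}$, uniformly in $K$ and $N$.

We have $\mathbf E[m(\varphi(\xi_N)-\zeta_{K,N});A_{x,K}]=0$ and $\mathbf P(A_{x,K}\setminus A_x)\to0$. Hence
$$\mathbf E\big[m(\varphi(\xi_N)-\zeta_{K,N});A_x\big]\to0\qquad\text{as }K\to\infty,\text{ uniformly in }N.$$
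Subtract this from (7.1), and use $(\xi_N-m)(\varphi(\xi_N)-\varphi(m))\ge(\varphi(\xi_N)-\varphi(m))^2$. The double upper limit in the proposition is then at most $\mathbf P(A_x^c)\le e^{-x}$. Since $x$ is arbitrary, it is zero. ∎

**Lemma 7.2.** *A finite nonnegative stationary solution of (1.2) is a.s. zero or a.s. positive. Any two positive solutions are proportional.*

*Proof.* Iterating (1.2) shows that the event $\{D=0\}$ is independent of $\mathcal F_n$ for every $n$. So it has probability $0$ or $1$.

Let $D$ and $D'$ be solutions, and let $M:=\min\{D,D'\}$. Then $\Delta:=M-\sum_yW_1(y)M(1,y)$ is nonnegative and stationary. Iteration gives
$$\sum_{n\ge0}\sum_yW_n(y)\Delta(n,y)\le M<\infty .$$

Fix $\delta>0$. Let $Y'_N$ be the sum defining $Y_N^1$, restricted to the paths with $\Delta(n,\pi_n)>\delta$. By independence, $\mathbf EY'_N=b\,\mathbf P\{\Delta>\delta\}$. On the other hand, $Y'_N\le M/\delta$ and $b\to\infty$, so $Y'_N/b\to0$ a.s. By (6.3), this convergence also holds in $L^1$. Hence $\mathbf P\{\Delta>\delta\}=0$, and so $\Delta=0$ a.s.

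It follows that $M$ is a solution, and so is $(D-D')^+=D-M$. By the first assertion, $\mathbf P\{D>D'\}$ is $0$ or $1$. Applying this to all constant multiples of $D'$ shows that $D/D'$ is a.s. constant. ∎

*Proof of parts 1 and 2 of Theorem 1.1.* For fixed $K$, the functions $\zeta_{K,N}$ depend on a fixed finite set of weights. They are bounded by $1$, and their partial derivatives are bounded by $\beta$. By the Arzelà–Ascoli theorem they are relatively compact in $L^2$.

A diagonal extraction and Proposition 7.1 show that every subsequence of $(\varphi(\xi_N))$ has a further subsequence that converges in $L^2$. By (6.2) and (6.4), $\mathbf E\xi_N^q$ is bounded, with $q>\frac12$. So along that subsequence $\xi_N$ converges in probability to a finite stationary variable $D$ with $\mathbf E\sqrt D=1$.

We have
$$Y_N+W_N=1+\sum_yW_1(y)Y_N(1,y),$$
and $a_N\to\infty$. Thus $D$ solves (1.2). By Lemma 7.2 and the normalization $\mathbf E\sqrt D=1$, the limit is positive and does not depend on the subsequence. The bound on $a_N$ is in (6.4), and the uniqueness is Lemma 7.2. ∎

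## 8. Proof of Theorem 1.1: the critical point

Part 3 is obtained by combining an argument of Junk [16] with the fractional moment criterion of Derrida, Giacomin, Lacoin and Toninelli [10].

Let $\beta=\beta_c$, and suppose that $W_\infty:=\lim W_n$ is not a.s. zero. Since $\mathbf E[W_\infty\mid\mathcal F_n]=W_n\mathbf EW_\infty$, we have $\mathbf EW_\infty=1$, and $(W_n)$ is uniformly integrable.

*A moment bound.* For $t>1$, let $\sigma:=\inf\{n:W_n\ge t\}$. Let $J_n:=W_{n+1}-W_n$ and $s_n:=\mathbf E[J_n^2\mid\mathcal F_n]$. Given $\mathcal F_n$, the increment $J_n$ is a weighted sum of independent centred lognormal variables. Hence
$$c\max_yW_n(y)^2\le s_n\le CW_n^2,\qquad\mathbf E[J_n^4\mid\mathcal F_n]\le Cs_n^2 .$$
On $\{\sigma>n\}$, these bounds imply $s_n\le C\,\mathbf E[J_n^2\wedge t^2\mid\mathcal F_n]$. The right side is at most $Ct^2$ times the conditional mean increment of the bounded submartingale $e^{-W_n/t}$.

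So $\mathbf E\sum_{n<\sigma}s_n<\infty$ for every $t$. It follows that $(W_{n\wedge\sigma})$ is bounded in $L^2$, and that $\max_yW_n(y)\to0$ a.s.

By uniform integrability, we can choose $t$ with $\mathbf E[W_\sigma;\sigma<\infty]<1$. We can then choose $\delta\in(0,\frac12)$ with $\rho_0:=\mathbf E[W_\sigma^{1+2\delta};\sigma<\infty]<1$. Jensen's inequality at time $\sigma$ gives
$$\mathbf EW_n^{1+2\delta}\le t^{1+2\delta}+\rho_0\,\mathbf EW_n^{1+2\delta}.$$
So $(W_n)$ is bounded in $L^{1+2\delta}$. Since $\max_yW_n(y)\to0$, this yields
$$\alpha_n:=\mathbf E_{\mathbf Q}e^{\delta L_n}=\mathbf E\sum_yW_n(y)^{1+\delta}\longrightarrow0 .$$

*Perturbing the temperature.* Let $1\le k\le n$. Split each path from $o$ to $S_n$ at its last meeting $j<k$ with the spine and at its next meeting $l\ge k$. Given $S$, the total weight of the middle parts has mean at most $e^{\beta^2}p_{l-j}(S_j,S_l)$. By (2.1),
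$$\alpha_n\le C\sum_{j<k\le l\le n}\alpha_j\,e^{-c\delta(l-j)^{1/3}}\alpha_{n-l},$$
with constants that are uniform for $\beta$ near $\beta_c$.

Since $\alpha_j\to0$, we can fix $k$ so that $C\sum_{j<k\le l}\alpha_je^{-c\delta(l-j)^{1/3}}<1$. This condition involves finitely many $\alpha_j$, so it also holds at some $\beta>\beta_c$. At that $\beta$, summing the recursion gives $\sum_n\alpha_n<\infty$.

Decomposing at the last meeting with the spine, we get $\mathbf EW_n^{1+\delta}=\mathbf E_{\mathbf Q}W_n^\delta\le\sum_j\alpha_j$. Hence $\mathbf P\{W_n\ge\frac12\}\ge c$, and Gaussian concentration of $\log W_n$ gives $p(\beta)=0$. This contradicts $\beta>\beta_c$.

Thus $W_n\to0$ a.s. at $\beta_c$. Then $\sqrt{Y_N/N}$ tends to $0$ a.s. and is bounded in $L^2$, so $a_N=o(N)$. ∎
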